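\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\one{\mathbf 1}
\def\la{\lambda}

\title{Magnitude function determines $n$-point metric spaces\\ outside codimension $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a metric space with $n\ge4$ points is determined by its magnitude function whenever its distances satisfy at most $n-3$ independent linear relations over $\QQ$. The bound is optimal for every $n$, and the spaces that are not determined form a finite union of polyhedral cones of codimension exactly $n-2$.
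\end{abstract}

\section{Introduction}

Leinster's magnitude \cite{L13} measures the effective number of points of a metric space. Let $X$ be a metric space on the points $1,\dots,n$ with distances $d_{ij}$. We regard the $N=\binom n2$ pairs of distinct points as \emph{edges}, and their distances as \emph{edge lengths}. For large $t$ the matrix $(e^{-td_{ij}})_{i,j}$ is invertible, and adding up the entries of its inverse gives the \emph{magnitude function} $M_X(t)$. Its expansion in real powers of $q=e^{-t}$ is the \emph{formal magnitude} $m_X(q)$.

How much of $X$ does this one function remember? The magnitude cohomology ring remembers every finite metric space \cite{H}, but the magnitude function does not. The magnitude of a one-point union is independent of the points at which the two pieces are glued (\cite{L13} Section 2.3). Other coincidences come from Whitney twists at adjacent vertices \cite{L19}, from sycamore twists \cite{R}, and from rearranging the distances of regular polygons \cite{KO}.

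The positive result that we start from is due to O'Hara (\cite{O1} Theorem 2.4). He proved that $X$ is determined by $M_X$ if its edge lengths are linearly independent over $\QQ$. He reached the same conclusion when $n=3$, and also when the longest edge is shorter than twice the shortest, provided that either $n=4$ or the sums of at most five edge lengths are all distinct. His method for general $n$ is to locate the triangles and the paths with three edges in the series $m_X(q)$. Generic reconstruction theorems are also known for the distribution of distances of a Euclidean configuration \cite{BK} and for the spectrum of the matrix $(q^{d_{ij}})$ \cite{O2}.

Linear independence fails on a dense union of hyperplanes, and it fails for every integer-valued metric with $n\ge3$. So O'Hara's theorem shows that the exceptions have measure zero, but leaves their actual size open.

In this paper we find that size. For $n\ge4$, any $n-3$ rational linear relations among the edge lengths are harmless, whatever their form, while $n-2$ relations can destroy uniqueness. It follows that the exceptional set is nowhere dense and has codimension exactly $n-2$, and that almost all integer-valued metrics on $n$ points are determined. We also replace the sums of five edge lengths in O'Hara's other criterion by sums of two.

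\section{Main Theorem}

\begin{definition}
A finite metric space $X$ is \emph{determined by the magnitude function} if every finite metric space $Y$ with $M_Y(t)=M_X(t)$ for all large $t$ is isometric to $X$.
\end{definition}

No genericity is required of $Y$.

\begin{definition}
The \emph{corank} of $X$ is
\[
c(X)=N-\dim_\QQ\operatorname{span}_\QQ\{d_{ij}\mid i<j\},
\]
that is, the dimension of the space of rational relations $\sum_{i<j}a_{ij}d_{ij}=0$.

Following \cite{O1}, we call $X$ \emph{$p$-generic} if different multisets of at most $p$ edges have different total lengths. We say that $X$ satisfies the \emph{strict virtual triangle inequality} if $\max_{i<j}d_{ij}<2\min_{i<j}d_{ij}$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a metric space with $n\ge4$ points. Each of the following conditions implies that $X$ is determined by the magnitude function.
\begin{enumerate}
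\item[\rm(1)] $c(X)\le n-3$.
\item[\rm(2)] $X$ is $3$-generic, and no edge length is a sum of two or more edge lengths, repetitions being allowed.
\item[\rm(3)] $X$ is $2$-generic and satisfies the strict virtual triangle inequality.
\end{enumerate}
\end{theorem}

Part (1) is the principal result. O'Hara's theorem gives the case $c(X)=0$ of (1) and the $5$-generic case of (3). Condition (2) contains both of these cases. The next proposition shows that (1) is optimal, and that genericity cannot be omitted from (3).

\begin{proposition}\label{sharp}
\begin{enumerate}
\item[\rm(1)] For every $n\ge4$ there are two non-isometric $n$-point spaces of corank $n-2$ with the same magnitude function.
\item[\rm(2)] For every $n\ge5$ there are two non-isometric $n$-point spaces that satisfy the strict virtual triangle inequality and have the same magnitude function.
\end{enumerate}
\end{proposition}

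As in \cite{RY}, let $\mathcal L_n\subset\RR^N$ be the $N$-dimensional cone of metrics on $\{1,\dots,n\}$. Let $\mathcal E_n\subset\mathcal L_n$ consist of the metrics that are not determined by the magnitude function.

\begin{corollary}\label{codim}
Let $n\ge4$.
\begin{enumerate}
\item[\rm(1)] $\mathcal E_n$ is a finite union of relatively open rational polyhedral cones, and its codimension in $\mathcal L_n$ is exactly $n-2$.
\item[\rm(2)] Every point of $\mathcal E_n$ satisfies $n-2$ independent linear relations whose coefficients are integers of absolute value at most $(4n)^{N+1}$.
\item[\rm(3)] Among the metrics on $\{1,\dots,n\}$ with edge lengths in $\{1,\dots,R\}$, the proportion lying in $\mathcal E_n$ has exact order $R^{-(n-2)}$ as $R\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not list the cones that make up $\mathcal E_n$. We also leave open whether $2$-generic can be replaced by $1$-generic in Theorem \ref{main} (3), and whether the second hypothesis in Theorem \ref{main} (2) can be dropped. That hypothesis is unnecessary if both of the spaces being compared are $3$-generic (Proposition \ref{three}).
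\end{remark}

\section{Proof of the Theorem}

Part (1) is proved in three steps. We first show that a graph with independent edge lengths and few missing edges is determined by its formal magnitude (Subsection \ref{s-graphs}). Next we show that the weights of such a graph satisfy no short quadratic relation (Subsection \ref{s-relations}). Finally we find such a graph inside $X$, as a face of the cone generated by the edge lengths, and we observe that a second way of filling in the missing edges would produce a short relation (Subsection \ref{s-part1}). Parts (2) and (3) need only Subsection \ref{s-large}.

\subsection{Asymptotic behavior at large scale}\label{s-large}

A \emph{weighted graph} $G$ is a simple graph on $\{1,\dots,n\}$ with a positive length $\ell_e$ assigned to each edge $e$. A metric space is a complete weighted graph. A pair of distinct vertices that is not an edge is a \emph{non-edge}, and $\mu(G)$ denotes the number of non-edges. We write $G[U]$ for the subgraph induced on a vertex set $U$.

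Let $E$ be the edge set of $G$. For $x=(x_e)_{e\in E}$, let $Z(x)$ be the symmetric matrix with $1$ on the diagonal, $x_e$ at the edges and $0$ at the non-edges. Let $\one=(1,\dots,1)^T$. Substituting $x_e=q^{\ell_e}$, define the \emph{weights} and the formal magnitude by
\[
w^G=Z^{-1}\one,\qquad m_G=\one^TZ^{-1}\one .
\]
Note that we do not pass to the path metric of $G$. Expanding $Z^{-1}$ as a geometric series, as in \cite{L19} Proposition 3.9, gives
\begin{equation}\label{walks}
m_G=\sum_{k\ge0}(-1)^k\sum_{\gamma}q^{\ell(\gamma)},
\end{equation}
where $\gamma$ runs over the oriented walks in $G$ with $k$ steps and $\ell(\gamma)$ is the total length. The weight $w^G_i$ is the same sum restricted to the walks starting at $i$.

These series converge absolutely for small $q>0$ and have finitely many terms below any given exponent. Hence $M_X(t)=M_Y(t)$ for all large $t$ if and only if $m_X$ and $m_Y$ have the same coefficients. The constant term is the number of points, so we need only compare spaces on $\{1,\dots,n\}$.

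Let $\Gamma_G$ be the additive monoid generated by the edge lengths. A nonzero element of $\Gamma_G$ is an \emph{atom} if it is not a sum of two nonzero elements.

\begin{lemma}\label{monoid}
Suppose that $m_G=m_{G'}$.
\begin{enumerate}
\item[\rm(1)] $\Gamma_G=\Gamma_{G'}$, and each atom is the length of equally many edges in $G$ and in $G'$.
\item[\rm(2)] If $G$ is a weighted subgraph of $G'$, then $G=G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma\subset\Gamma_G$ be the monoid generated by the exponents that have nonzero coefficients in $m_G$. Suppose that some edge length is not in $\Gamma$, and let $\ell$ be the least one. A walk of length $\ell$ cannot have two or more steps, because each step would be shorter than $\ell$ and so would have length in $\Gamma$. Thus the coefficient of $q^\ell$ is negative, a contradiction. Therefore $\Gamma_G=\Gamma$ depends only on $m_G$. If $\ell$ is an atom, the coefficient of $q^\ell$ is $-2$ times the number of edges of length $\ell$.

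(2) Otherwise the shortest edges of $G'$ not in $G$ give a nonzero lowest term in $m_{G'}-m_G$.
\end{proof}

For Parts (2) and (3) we shall use a form of Whitney's theorem on line graphs \cite{W}.

\begin{lemma}\label{whitney}
Consider a bijection between the edge sets of two finite simple graphs without isolated vertices. If the bijection and its inverse preserve adjacent pairs and triangles, then it is induced by an isomorphism.
\end{lemma}

\begin{proof}
The vertices of degree at least two correspond to the maximal sets of two or more pairwise adjacent edges that contain no triangle. All other ends of edges are leaves.
\end{proof}

\subsection{Graphs with independent edge lengths}\label{s-graphs}

Assume $n\ge4$ from now on. We call $G$ \emph{independent} if the family $(\ell_e)_{e\in E}$ is linearly independent over $\QQ$. Different Laurent monomials in the $x_e=q^{\ell_e}$ are then different powers of $q$. So we may treat the $x_e$ as indeterminates, and the weights as rational functions $w_i(x)$.

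\begin{lemma}\label{diam}
If $\mu(G)\le2n-6$, then $G$ has at most one isolated vertex, and any two non-isolated vertices are joined by a path with at most three edges.
\end{lemma}

\begin{proof}
Two isolated vertices would give $2n-3$ non-edges. Suppose that $u,v$ have degrees $a,b\ge1$ and are not joined by such a path. Their closed neighborhoods are then disjoint, with no edge between them. Every remaining vertex is adjacent to neither $u$ nor $v$. Hence
\[
\mu(G)\ge(a+1)(b+1)+2(n-2-a-b)=2n-4+(a-1)(b-1),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Let $G$ be independent, with $\mu(G)\le2n-6$. Then every weighted graph $G'$ with $m_{G'}=m_G$ is isomorphic to $G$ as a weighted graph.
\end{proposition}

\begin{proof}
By Lemma \ref{monoid} (1), for each edge $e$ of $G$ there is exactly one edge $e'$ of $G'$ of length $\ell_e$. The length of any other edge of $G'$ is a sum of two or more of the $\ell_e$.

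\smallskip
Step 1. Let $e,f$ be adjacent edges of $G$. The coefficient of $x_ex_f$ in $m_G$ is $2$. In $G'$, a walk of length $\ell_e+\ell_f$ either has one step, and contributes negatively, or consists of $e'$ and $f'$. So $e'$ and $f'$ are adjacent.

Now keep, in both graphs, only the edges with lengths in $\ZZ_{\ge0}\ell_e+\ZZ_{\ge0}\ell_f$. This amounts to setting the other variables equal to zero, so the formal magnitudes remain equal. By Lemma \ref{monoid} (2), the only edges kept in $G'$ are $e'$ and $f'$.

\smallskip
Step 2. We show that if three edges of $G$ form a triangle, a star or a path, then the corresponding edges of $G'$ form a triangle, a star or a path, respectively.

Call the edges $e,f,g$, with $e$ and $f$ adjacent. Number the vertices of both graphs so that $e=e'=12$ and $f=f'=13$, and write $g=ab$. In this step let $w$ denote the weights of the graph whose only edges are $12$ and $13$, so that $w_k=1$ for $k>3$. Compare the terms of \eqref{walks} that are $x_g$ times a monomial in $x_e,x_f$. By Step 1 we obtain
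\begin{equation}\label{local}
w_aw_b=\sum_{ij}y_{ij}w_iw_j .
\end{equation}
Here $ij$ runs over the edges of $G'$ with lengths in $\ell_g+\ZZ_{\ge0}\ell_e+\ZZ_{\ge0}\ell_f$, and each $y_{ij}$ is a monomial in $x_e,x_f$ with coefficient $1$. The edge $g'$ occurs, with monomial $1$.

At $(x_e,x_f)=(\frac12,\frac12)$, $(2,1)$ and $(1,2)$ the determinant $1-x_e^2-x_f^2$ is nonzero, and
\[
(w_1,w_2,w_3)=(0,1,1),\quad(\tfrac12,0,\tfrac12),\quad(\tfrac12,\tfrac12,0),
\]
respectively. At these points all terms of \eqref{local} are nonnegative. Hence, if $g$ contains $p\in\{1,2,3\}$, then so does every pair in the sum.

It follows that $g=23$ implies $g'=23$, and that $g=1k$ with $k>3$ implies $g'=1k'$ with $k'>3$. Up to symmetry, the remaining case is $g=3k$ with $k>3$, and we must exclude $g'=23$. If $g'=23$, dividing \eqref{local} by $w_3$ shows that $w_2$ is a polynomial. This is false, since $w_2=1/(1+x_e)$ when $x_f=0$.

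\smallskip
Step 3. Let $v$ be a vertex of $G$ of degree at least two. The edges $e'$ with $e\ni v$ are pairwise adjacent and contain no triangle, so they have a unique common vertex $\varphi(v)$. If $v$ is a leaf on the edge $e=uv$, then $u$ has degree at least two by Lemma \ref{diam}, and we let $\varphi(v)$ be the end of $e'$ other than $\varphi(u)$.

Every edge $e=uv$ satisfies $e'=\varphi(u)\varphi(v)$. This is clear if one end is a leaf. Otherwise choose further edges $f\ni u$ and $g\ni v$. If $\varphi(u)=\varphi(v)$, then $e',f',g'$ would form a star while $e,f,g$ do not, contrary to Step 2.

Any two distinct non-isolated vertices $u,v$ are joined by a path with at most three edges. Its image is a walk from $\varphi(u)$ to $\varphi(v)$ along distinct edges, and is not a triangle by Step 2. Thus $\varphi(u)\ne\varphi(v)$. So $\varphi$ extends to a permutation of the vertices that embeds $G$ in $G'$, and Lemma \ref{monoid} (2) finishes the proof.
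\end{proof}

\subsection{Quadratic relations among the weights}\label{s-relations}

We shall test relations among the weights on vectors with many zero coordinates. The matrix $Z(x)$ may be singular at the test points, so we begin by showing that these points are legitimate. Put
\[
\mathcal W=\{(x,w,\la)\in(\CC^\times)^E\times(\CC^n\setminus\{0\})\times\CC\mid Z(x)w=\la\one\}.
\]

\begin{lemma}\label{irred}
If $\mu(G)\le2n-6$, then $\mathcal W$ is irreducible. Consequently, a quadratic form in $w$ whose coefficients are Laurent polynomials in $x$ vanishes on all of $\mathcal W$ if it vanishes identically for $w=w(x)$.
\end{lemma}

\begin{proof}
Since $\mathcal W$ is defined by $n$ equations, each of its components has dimension at least $|E|+1$. Let $\mathcal W_U$ be the part of $\mathcal W$ on which the support of $w$ is $U$. With $s_{ij}=x_{ij}w_iw_j$, the equations indexed by $U$ read
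\begin{equation}\label{incidence}
\sum_{j\in U,\ ij\in E}s_{ij}=\la w_i-w_i^2\qquad(i\in U).
\end{equation}
The matrix of this linear system in $s$ is the unsigned incidence matrix of $G[U]$. Its rank is $|U|-b$, where $b$ is the number of bipartite components of $G[U]$, isolated vertices included. The system is solvable exactly when each such component, with parts $A$ and $B$, satisfies
\begin{equation}\label{quadric}
\sum_{i\in A}(\la w_i-w_i^2)=\sum_{i\in B}(\la w_i-w_i^2).
\end{equation}
For fixed $\la$ these are $b$ nontrivial equations in disjoint sets of variables. So for fixed $\la$ the solutions $(x,w)$ of \eqref{incidence} with support $U$ form a set of dimension at most
\[
(|U|-b)+(|E|-|U|+b)=|E|.
\]
If there is a vertex $a\notin U$, its equation either forces $\la=0$ or determines one variable $x_{ai}$, which does not occur in \eqref{incidence}. In both cases $\dim\mathcal W_U\le|E|$. Therefore the open subset $\mathcal W_{\{1,\dots,n\}}$ is dense in $\mathcal W$.

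By Lemma \ref{diam}, $G$ consists of one component with at least three vertices and possibly one isolated vertex $o$. When $w$ has full support, the condition \eqref{quadric} for $o$ is $w_o=\la$. The condition for the large component, if there is one, is given by a quadratic form of rank at least three, which is irreducible. Hence $\mathcal W_{\{1,\dots,n\}}$ is open in a bundle of affine spaces over an irreducible variety, and $\mathcal W$ is irreducible.

The last assertion follows because $w=\la w(x)$ on the nonempty open set where $\det Z(x)\ne0$.
\end{proof}

The next proposition is the heart of the proof. All monomials have coefficient $1$.

\begin{proposition}\label{key}
Let $G$ be a graph with $\mu=\mu(G)\le2n-6$. Let $S,S'$ be sets of non-edges, not both empty. Let $y_{ij}$ $(ij\in S)$ and $y'_{ij}$ $(ij\in S')$ be Laurent monomials in the indeterminates $x_e$, with $y_{ij}\ne y'_{ij}$ whenever $ij\in S\cap S'$. If the identity
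\begin{equation}\label{relation}
\sum_{ij\in S}y_{ij}w_iw_j=\sum_{ij\in S'}y'_{ij}w_iw_j
\end{equation}
holds for $w=w(x)$, then $\mu+\max(|S|,|S'|)\ge2n-3$.
\end{proposition}

\begin{proof}
By Lemma \ref{irred}, \eqref{relation} holds on $\mathcal W$. We construct points of $\mathcal W$ at which $w$ has a prescribed support $U$. The equations indexed by $U$ involve only the edges of $G[U]$, and we solve them in one of two ways.
\begin{enumerate}
\item[(A)] Take $\la=1$. Give the edges of $G[U]$ arbitrary small positive values $x_e$, and let $w|_U$ be the weights of $G[U]$. These are positive.
\item[(B)] Suppose that $G[U]$ has no isolated vertex, and take $\la=0$. Choose arbitrary $s_e>0$ on the edges of $G[U]$, and put
\[
w_i=\Bigl(\sum_{e\ni i}s_e\Bigr)^{1/2},\qquad x_{ij}=-\frac{s_{ij}}{w_iw_j}.
\]
\end{enumerate}
For $a\notin U$, let $\nu(a)$ be the number of neighbors of $a$ in $U$. The equation indexed by $a$ is
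\begin{equation}\label{outside}
\sum_{i\in U,\ ai\in E}x_{ai}w_i=\la,
\end{equation}
and its variables $x_{ai}$ occur in no other equation. In (A) it has a positive solution if $\nu(a)\ge1$. In (B) it has a solution with nonzero entries if $\nu(a)\ne1$. The variables of the edges with both ends outside $U$ are unconstrained.

\medskip
\noindent Case 1: $S\ne S'$.

By symmetry we may choose a pair $\pi\in S'\setminus S$. Let $U_1$ be maximal among the vertex sets that contain $\pi$ and contain no pair of $S$. Let $U_2$ be maximal among the subsets of $U_1$ that contain $\pi$ and no other pair of $S'$.

Some vertex $u\notin U_1$ has no neighbor in $U_1$. Otherwise (A), with $U=U_1$, would give a point of $\mathcal W$ with all $x_e>0$ at which the left side of \eqref{relation} is zero and the right side is positive.

Some vertex $v$ either is isolated in $G[U_2]$, or lies outside $U_2$ and has exactly one neighbor in $U_2$. Otherwise (B), with $U=U_2$, would give a point of $\mathcal W$ at which exactly one term of \eqref{relation} is nonzero. In both situations $v\ne u$, and $|U_2|-1$ non-edges join $v$ to $U_2$.

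By maximality, every vertex outside $U_1$ is joined to $U_1$ by a pair of $S$, and every vertex of $U_1\setminus U_2$ is joined to $U_2$ by a pair of $S'$. In particular $|S|\ge n-|U_1|$. We can now list the following distinct non-edges:
\begin{itemize}
\item the pair $\pi$;
\item the $|U_1|$ pairs joining $u$ to $U_1$;
\item one pair supplied by maximality for each of the $n-|U_2|-1$ vertices outside $U_2\cup\{u\}$.
\end{itemize}
At most one of the non-edges joining $v$ to $U_2$ is on this list. Therefore
\[
\mu\ge1+|U_1|+(n-|U_2|-1)+(|U_2|-2)=n+|U_1|-2,
\]
and $\mu+|S|\ge2n-2$.

\medskip
\noindent Case 2: $S=S'$.

Suppose that $\mu+|S|\le2n-4$. Choose $\pi\in S$, and let $U$ be maximal among the vertex sets that contain $\pi$ and no other pair of $S$. By \eqref{relation}, the nontrivial monomial
\[
\chi=y_\pi/y'_\pi=\prod_ex_e^{k_e}
\]
equals $1$ on $\mathcal W_U$. We shall deduce that every $k_e$ is zero, which is a contradiction.

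Each vertex outside $U$ is joined to $U$ by a pair of $S$. So $|S|\ge n-|U|+1$, and hence $\mu\le n+|U|-5$. For distinct $a,b\notin U$, counting $\pi$ and the non-edges leaving $U$ gives
\[
\mu\ge1+(n-|U|-2)+(|U|-\nu(a))+(|U|-\nu(b)).
\]
If $G[U]$ is disconnected, it has at least $|U|-1$ non-edges, so for $a\notin U$ we get
\[
\mu\ge(|U|-1)+(n-|U|-1)+(|U|-\nu(a)).
\]
These estimates imply:
\begin{enumerate}
\item[(i)] $\nu(a)+\nu(b)\ge4$ for distinct $a,b\notin U$;
\item[(ii)] $G[U]$ is connected if $\nu(a)\le2$ for some $a\notin U$.
\end{enumerate}

Suppose first that $\nu(a)\ge1$ for all $a\notin U$, and use (A). The exponents of the unconstrained variables must vanish. If $\nu(a)\ge2$, we can let any one variable in \eqref{outside} tend to zero while the others tend to nonzero limits, so the exponents of these variables vanish too.

By (i), at most one vertex $a$ has $\nu(a)=1$. If there is none, then $\chi$ involves only the variables of $G[U]$. These range over an open set, so $\chi$ is trivial. If there is one, let $i$ be its neighbor in $U$. Then $x_{ai}=1/w_i$, so $w_i^{k_{ai}}$ equals the part of $\chi$ in the variables of $G[U]$. By (ii), $i$ is not isolated in $G[U]$, so
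\[
w_i=1-\sum_{j\in U,\ ij\in E}x_{ij}+(\text{terms of higher degree})
\]
has a nonzero linear term. No nonzero power of this series is a Laurent monomial. Hence $k_{ai}=0$, and again $\chi$ is trivial.

Suppose next that $\nu(u)=0$ for some $u\notin U$. By (ii), $G[U]$ is connected. It has at least three vertices, because $\pi$ is a non-edge. By (i), $\nu(a)\ge4$ for every other $a\notin U$. So we can use (B), and the same limiting argument shows that $\chi$ involves only the edges of $G[U]$. The equation $\chi^2=1$ becomes the following identity of rational functions in the $s_e$, where $e$ runs over the edges of $G[U]$:
\[
\prod_es_e^{2k_e}=\prod_{i\in U}\Bigl(\sum_{e\ni i}s_e\Bigr)^{\sum_{e\ni i}k_e}.
\]
Comparing orders along $s_e=0$ gives $2k_e=r_ek_e$, where $r_e$ is the number of ends of $e$ that are leaves of $G[U]$. Since $G[U]$ is connected and has at least three vertices, $r_e\le1$. Thus every $k_e$ is zero.
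\end{proof}

\subsection{Proof of Part (1) of Theorem \ref{main}}\label{s-part1}

Let $c=c(X)\le n-3$, and let $Y$ be a metric space with distances $d'_{ij}$ and $m_Y=m_X$. By Lemma \ref{monoid} (1), the edge lengths of $X$ and of $Y$ span the same $\QQ$-vector space $V\subset\RR$, of dimension $N-c$. They also generate the same polyhedral cone $C\subset V$ over $\QQ_{\ge0}$. This cone contains no line, since its nonzero elements are positive real numbers.

For a face $\Phi$ of $C$, let $X_\Phi$ and $Y_\Phi$ be the weighted graphs formed by the edges whose lengths lie in $\Phi$. A sum of elements of $C$ lies in $\Phi$ exactly when every summand does. Keeping the terms of \eqref{walks} with exponents in $\Phi$ therefore gives
\begin{equation}\label{face}
m_{X_\Phi}=m_{Y_\Phi}.
\end{equation}

\smallskip
Step 1. We find a large independent subgraph common to $X$ and $Y$.

Choose $\Phi$ maximal among the faces for which at least one of $X_\Phi,Y_\Phi$ is independent. Such faces exist, since $\{0\}$ is one. As $c(Y)=c$, we may assume by symmetry that $G=X_\Phi$ is independent. Put $\mu=\mu(G)$. Then $\dim\Phi=N-\mu$, so the image of $C$ in $V/\operatorname{span}\Phi$ is a cone of dimension $\mu-c$ containing no line. It has at least $\mu-c$ extreme rays.

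Each of these rays comes from a face $\Phi'\supset\Phi$ of dimension $\dim\Phi+1$. If $X_{\Phi'}$ had only one edge more than $G$, it would be independent, contrary to maximality. So each extreme ray contains the nonzero images of $d_{ij}$ for at least two non-edges $ij$ of $G$. Hence $\mu\ge2(\mu-c)$, that is,\footnote{This count is a dual form of Steinitz's bound $2c$ for the size of a minimal positively spanning set in dimension $c$.}
\[
\mu\le2c\le2n-6.
\]
Moreover, let $S$ be a set of non-edges of $G$ whose lengths in $X$ are congruent modulo $\operatorname{span}\Phi$. Their common image lies on at most one extreme ray, so $\mu\ge|S|+2(\mu-c-1)$. This says that
\begin{equation}\label{budget}
\mu+|S|\le2c+2\le2n-4.
\end{equation}

By \eqref{face} and Proposition \ref{rigid}, we can renumber the points of $Y$ so that $Y_\Phi=G$. Then $\Phi$ is also maximal among the faces for which $Y_\Phi$ is independent. So \eqref{budget} holds equally for sets of non-edges of $G$ whose lengths in $Y$ are congruent modulo $\operatorname{span}\Phi$.

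\smallskip
Step 2. We show that $d_{ij}=d'_{ij}$ for all pairs.

Suppose that the set $\Delta$ of pairs with $d_{ij}\ne d'_{ij}$ is nonempty. It consists of non-edges of $G$. Let $Z_X,Z_Y$ be the matrices of $X,Y$. Since $Z_Xw^X=Z_Yw^Y=\one$, we have
\begin{equation}\label{difference}
0=m_X-m_Y=(w^X)^T(Z_Y-Z_X)w^Y
=\sum_{ij\in\Delta}\bigl(q^{d'_{ij}}-q^{d_{ij}}\bigr)\bigl(w^X_iw^Y_j+w^X_jw^Y_i\bigr).
\end{equation}
Take a linear map $h\colon V\to\QQ$ that is nonnegative on $C$ and satisfies $C\cap\ker h=\Phi$. Among the numbers $d_{ij},d'_{ij}$ with $ij\in\Delta$, choose one, $\rho$, at which $h$ is least. Let $\Lambda$ be the group generated by the edge lengths of $G$, and put
\[
S=\{ij\in\Delta\mid d_{ij}\in\rho+\Lambda\},\qquad S'=\{ij\in\Delta\mid d'_{ij}\in\rho+\Lambda\}.
\]
These sets are not both empty, and each satisfies \eqref{budget}.

Expand the weights in \eqref{difference} as sums over walks, and keep the terms whose exponents lie in $\rho+\Lambda$. On these exponents $h$ takes the value $h(\rho)$. By the choice of $\rho$, the walks contributing to such a term have lengths in $\ker h$. They are therefore walks in $G$, and their lengths lie in $\Lambda$. We obtain
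\[
\sum_{ij\in S}q^{d_{ij}-\rho}\,w^G_iw^G_j=\sum_{ij\in S'}q^{d'_{ij}-\rho}\,w^G_iw^G_j .
\]
The coefficients are Laurent monomials in the variables of $G$, and for $ij\in S\cap S'$ the two coefficients differ. Proposition \ref{key} gives $\mu+\max(|S|,|S'|)\ge2n-3$, contradicting \eqref{budget}. Hence $X$ and $Y$ are isometric. \hfill$\Box$

\subsection{Proof of Part (2) of Theorem \ref{main}}

Here and in the next subsection we follow O'Hara \cite{O1} in looking at walks with at most three steps. Considering the first discrepancy between two spaces allows us to weaken his hypotheses.

For a nonempty finite multiset $\alpha$ of positive numbers, let $W_X(\alpha)$ be the number of oriented walks in $X$ whose step lengths form $\alpha$. Suppose that the edge lengths of $X$ are distinct. Then $W_X([a])$ tells us whether $a$ is an edge length. For distinct edge lengths $a,b,c$:
\begin{itemize}
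\item $W_X([a])=W_X([a,a])=W_X([a,a,a])=2$;
\item $W_X([a,b])=W_X([a,a,b])$ is $2$ if the two edges are adjacent, and $0$ otherwise;
\item $W_X([a,b,c])$ is $6$ for a triangle, $2$ if exactly two of the three pairs of edges are adjacent, and $0$ otherwise.
\end{itemize}

\begin{proposition}\label{three}
Two $3$-generic spaces with the same magnitude function are isometric.
\end{proposition}

\begin{proof}
Let $X,Y$ be $3$-generic and not isometric. By Lemma \ref{whitney}, some $\alpha$ has $W_X(\alpha)\ne W_Y(\alpha)$. Consider all such multisets with the least possible sum $L$. The functions $W_X$ and $W_Y$ agree on their proper submultisets.

If one of these multisets has at least two elements, its elements are therefore edge lengths of both spaces. It cannot have four or more elements. For then its edges would have the same adjacent pairs and triangles in $X$ and in $Y$, and Lemma \ref{whitney} would give $W_X(\alpha)=W_Y(\alpha)$.

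The only possible singleton is $[L]$, and if it occurs then $L$ is an edge length of one of the spaces. Thus all the multisets considered consist of at most three edge lengths of a single $3$-generic space, so there is only one of them. By \eqref{walks}, the coefficients of $q^L$ in $m_X$ and $m_Y$ differ.
\end{proof}

Now let $X$ satisfy condition (2), and let $m_Y=m_X$. The $N$ edge lengths of $X$ are distinct atoms. By Lemma \ref{monoid} (1) they are exactly the edge lengths of $Y$. Hence $Y$ is $3$-generic, and Proposition \ref{three} applies. \hfill$\Box$

\subsection{Proof of Part (3) of Theorem \ref{main}}

Every four-point space satisfying the strict virtual triangle inequality is determined by the magnitude function (\cite{O1} Theorem 2.4 (4)), so let $n\ge5$. Suppose that $m_Y=m_X$. Again the edge lengths of $X$ are distinct atoms, so we may identify the edges of $X$ and $Y$ by their lengths.

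Suppose that some pair of edges is adjacent in exactly one of the two spaces. Choose such a pair, with lengths $a,b$, so that $L=a+b$ is least. Since $L$ is less than four times the shortest edge length, every walk of length $L$ has at most three steps. We compare their contributions to $m_X$ and $m_Y$.

The walks with one step contribute equally. By $2$-genericity, the contributions of the walks with two steps differ by $\pm2$. In a multiset of three edge lengths with sum $L$, every pair has sum less than $L$, so the adjacencies agree in the two spaces. By the list in the previous subsection, the contributions of the walks with three steps differ by a multiple of $6$. Thus the coefficients of $q^L$ differ by $\pm2$ modulo $6$, a contradiction.

So $X$ and $Y$ have the same adjacent pairs. When $n\ge5$, three pairwise adjacent edges form a triangle exactly when no fourth edge is adjacent to all of them. Hence the triangles also agree, and Lemma \ref{whitney} gives an isometry. \hfill$\Box$

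\subsection{Proof of Proposition \ref{sharp}}\label{s-sharp}

(1) We use Leinster's one-point unions (\cite{L13} Section 2.3). Let $B$ be a metric space with $n-1$ points, and let $\tau>0$. For $u\in B$, let $X_u$ be obtained by adding a point $p$ with
\[
d(p,b)=\tau+d(u,b)\qquad(b\in B).
\]
Start from the weights of $B$, subtract $q^\tau/(1+q^\tau)$ at $u$, and put $1/(1+q^\tau)$ at $p$. Substitution in $Zw=\one$ shows that these are the weights of $X_u$. Therefore
\[
m_{X_u}=m_B+\frac{1-q^\tau}{1+q^\tau},
\]
which is independent of $u$. Comparing the sums of all edge lengths, we see that $X_u$ and $X_v$ are not isometric if
\begin{equation}\label{rows}
\sum_{b\in B}d(u,b)\ne\sum_{b\in B}d(v,b).
\end{equation}
Take $\tau$ and the edge lengths of $B$ to be linearly independent over $\QQ$. Since $B$ has at least three points, \eqref{rows} holds whenever $u\ne v$. Both spaces have corank $N-\binom{n-1}2-1=n-2$.

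\smallskip
(2) Put $(a_0,a_1,a_2)=(8,9,10)$, with indices modulo $3$. Single out five of the $n$ points, $u_0,u_1,u_2,p,r$, and define $X_\pm$ by
\[
d(p,u_i)=a_i,\qquad d(r,u_i)=3+a_{i\pm1},
\]
all other edge lengths being $7$. The lengths lie between $7$ and $13$, so these are metrics satisfying the strict virtual triangle inequality. The edge of length $8$ is adjacent to the edge of length $12$ in $X_+$ but not in $X_-$, so the spaces are not isometric.

Write $Z=\left(\begin{smallmatrix}A&F\\F^T&D\end{smallmatrix}\right)$, where $A$ is the block of $u_0,u_1,u_2$. Only $F$ depends on the sign. Block elimination gives
\[
m_{X_\pm}=\one^TA^{-1}\one+(\one-F^TA^{-1}\one)^T(D-F^TA^{-1}F)^{-1}(\one-F^TA^{-1}\one).
\]
Since $A^{-1}$ is a linear combination of $I$ and $\one\one^T$, this depends on $F$ only through $F^T\one$ and $F^TF$. Changing the sign permutes the entries of the column of $r$, and all columns other than those of $p$ and $r$ are constant. So we need only compare the inner products of these two columns. For either sign the inner product is $q^3\sum_{i<j}q^{a_i+a_j}$. Hence $m_{X_+}=m_{X_-}$. \hfill$\Box$

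\subsection{Proof of Corollary \ref{codim}}

For the complete graph write $\one^TZ(x)^{-1}\one=P(x)/Q(x)$, where $Q=\det Z$. Both polynomials have degree at most $n$. Two metrics $d,d'$ have the same magnitude function exactly when
\[
P(q^d)Q(q^{d'})-P(q^{d'})Q(q^d)=0
\]
identically in $q$. Whether this holds depends only on which of the finitely many exponents on the left coincide.

Consider the finite arrangement in $\RR^{2N}$ of all linear hyperplanes that have an integer normal vector of $\ell^1$-norm at most $4n$. Its cells are relatively open rational polyhedral cones. The cell containing $(d,d')$ decides whether $d$ and $d'$ are metrics, whether they are isometric, and whether they have the same magnitude function. Thus $\mathcal E_n$ is a finite union of projections of cells, and these are again relatively open rational polyhedral cones.

(1) A rational cone of dimension $k$ contains a point whose coordinates span a $k$-dimensional space over $\QQ$: take a point outside the countably many proper rational subspaces of its span. Such a point has corank $N-k$. By Theorem \ref{main} (1), each of our cones therefore has $N-k\ge n-2$. Conversely, the spaces $X_u$ of Subsection \ref{s-sharp}, with $B$ and $\tau$ subject only to \eqref{rows}, form a subset of $\mathcal E_n$ of dimension $\binom{n-1}2+1=N-(n-2)$.

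(2) The span of a cell is given by an integer system $Ad+A'd'=0$ whose rows have $\ell^1$-norm at most $4n$. Let $k\le N$ be the rank of $A'$. The projection of the span is cut out by the minors of size $k+1$ of $(A'\mid Ad)$ that contain the last column. These are linear forms in $d$. Their coefficients are minors of $(A'\mid A)$, and so are integers of absolute value at most $(4n)^{N+1}$. For a cell whose projection lies in $\mathcal E_n$, at least $n-2$ of these forms are independent, by (1).

(3) The number of integer points of maximum norm at most $R$ in a $k$-dimensional rational cone has exact order $R^k$. Apply this to $\mathcal L_n$ and to the cones in (1). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BK} M. Boutin and G. Kemper, \emph{On reconstructing $n$-point configurations from the distribution of distances or areas}, Adv. in Appl. Math. \textbf{32} (2004), 709--735.

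\bibitem{H} R. Hepworth, \emph{Magnitude cohomology}, arXiv:1807.06832.

\bibitem{KO} H. Kodama and J. O'Hara, \emph{Distinguishing regular polygons, cycle graphs, and circular metric spaces by the distance multiset and magnitude}, arXiv:2408.06091.

\bibitem{L13} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{L19} T. Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 247--264.

\bibitem{O1} J. O'Hara, \emph{Magnitude function determines generic finite metric spaces}, Discrete Analysis 2025:13, 19 pp., arXiv:2401.00786.

\bibitem{O2} J. O'Hara, \emph{Distinguishing finite metric spaces via similarity spectra}, arXiv:2502.08980.

\bibitem{R} E. Roff, \emph{Magnitude, homology, and the Whitney twist}, arXiv:2211.02520.

\bibitem{RY} E. Roff and M. Yoshinaga, \emph{The small-scale limit of magnitude and the one-point property}, arXiv:2312.14497.

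\bibitem{W} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932), 150--168.

\end{thebibliography}

\end{document}
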